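\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{conj}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\mathscr X}
\newcommand{\PP}{\mathscr P}
\newcommand{\Aa}{\mathscr A}
\newcommand{\pp}{\mathfrak p}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sn}{Sn}

\begin{document}

\title[Local-global principle for classical groups]
{A short proof of the local-global principle for classical groups over function fields of $p$-adic curves}
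\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a nonarchimedean local field of residue characteristic $p$. For groups of classical type over $F$ for which $p$ is good, Parimala and Suresh completed the proof of a local-global principle for projective homogeneous spaces and, in the simply connected case, for torsors. We give a short proof of both theorems under the same hypotheses. It treats all classical types and does not use the previously known cases.
\end{abstract}

\maketitle

Over a number field, a torsor under a semisimple simply connected group has a rational point as soon as it has a point over every completion (Kneser, Harder, Chernousov). The same is true of projective homogeneous spaces (Harder). The patching method of Harbater, Hartmann and Krashen (\cite{HHK1}) brought similar questions over the function field $F$ of a $p$-adic curve within reach, and Colliot-Th\'el\`ene, Parimala and Suresh proposed the following (\cite{CTPS}).

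\begin{conj}
A projective homogeneous space under a connected linear algebraic $F$-group has an $F$-point if it has a point over the completion of $F$ at each discrete valuation.
\end{conj}

\begin{conj}
The same holds for torsors under semisimple simply connected $F$-groups.
\end{conj}

From now on $K$ is a nonarchimedean local field of any characteristic, $T$ is its valuation ring, $p$ is its residue characteristic, and $F$ is the function field of a curve over $K$. Let $\Omega_F$ be the set of discrete valuations given by the components of the special fibres of regular projective models of $F$ over $T$. We say that an $F$-variety $Z$ satisfies the \emph{local-global principle} if $Z(F)\neq\emptyset$ whenever $Z(F_\nu)\neq\emptyset$ for all $\nu\in\Omega_F$. This implies the principle with respect to all divisorial valuations, and with respect to all discrete valuations.

A connected linear algebraic $F$-group $G$ is of \emph{classical type} if its semisimple quotient $G/\mathrm{Rad}(G)$ is defined over $F$ and has simply connected cover $\prod R_{F_i/F}(G_i)$, with each $G_i$ absolutely almost simple of type $A$, $B$, $C$ or $D$ and not trialitarian. The prime $p$ is \emph{good} for $G$ if $p\nmid n+1$ for each $G_i$ of type $^1\!A_n$, $p\nmid 2(n+1)$ for each $G_i$ of type $^2\!A_n$, and $p\neq2$ if another type occurs.

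For good $p$, Conjecture 1 was proved for quadrics in (\cite{CTPS}), for generalized Severi--Brauer varieties in the presence of roots of unity by Reddy and Suresh (\cite{RS}), and for types $B$, $C$, $D$ by Wu (\cite{Wu}). Conjecture 2 was proved for types $B$, $C$, $D$ by Hu (\cite{Hu}) and Preeti (\cite{Pr}), and for type $^1\!A_n$ by Parimala, Preeti and Suresh (\cite{PPS}). Parimala and Suresh (\cite{PS}) settled the remaining cases of type $A$. The purpose of this paper is to give a simpler proof of the resulting theorems.

\begin{mainthm}[cf. \ref{proj}, \ref{su}]
Let $B$ be a central simple $F$-algebra of index prime to $p$. Projective homogeneous spaces under $PGL_1(B)$ and torsors under $SL_1(B)$ satisfy the local-global principle.
\end{mainthm}

\begin{mainthm}[cf. \ref{proj}, \ref{su}]
Let $L/F$ be a quadratic extension, $A$ a central simple $L$-algebra with an $L/F$-involution $\sigma$, and $h$ a nondegenerate hermitian form over $(A,\sigma)$. If $p\nmid 2\ind(A)$, then projective homogeneous spaces under $U(A,\sigma,h)$ and torsors under $SU(A,\sigma,h)$ satisfy the local-global principle.
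\end{mainthm}

\begin{mainthm}[cf. \ref{conj1}, \ref{conj2}]
Let $G$ be a connected linear algebraic $F$-group of classical type for which $p$ is good. Projective homogeneous spaces under $G$ satisfy the local-global principle. If $G$ is semisimple and simply connected, so do torsors under $G$.
\end{mainthm}

A proof by patching has two steps: to find a point over the field $F_P$ attached to each closed point $P$ of a model, and to glue the local points. In (\cite{PS}) these steps rest on a classification of dihedral extensions of local fields, explicit maximal orders, repeated blowing up with a refined patching theorem, approximation of norms over global fields, and the main theorem of (\cite{PPS}). We replace all of this by three observations.

\begin{enumerate}
\item After extracting roots of the two parameters at $P$, an algebra with involution has a Galois stable order that is Azumaya over its centre. One sees this on the trace form, because the index is prime to $p$. A fixed point argument then gives $F_P$-points on projective homogeneous spaces.
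\item Taking leading terms carries reduced norms over a completion of $F_P$ to reduced norms over $F_P$.
\item Over the branch fields, the relevant group is generated by commutators and symmetric elements. So it has weak approximation at the branches, which is enough for gluing.
\end{enumerate}

Several of the ideas come from work later than (\cite{PS}). The fixed point argument is that of Gille (\cite[Theorem 3.1]{G}). Gille and Parimala used it to prove Conjecture 1 for all reductive groups, over any complete discretely valued base, when $p$ does not divide the order of the automorphism group of the root system (\cite{GP1}). They carried out the first step for torsors when, in particular, $p$ does not divide the order of the Weyl group (\cite{GP2}). In type $A_n$ these hypotheses force $p>n+1$. Observations (1) and (2) take the place of their reduction to finite subgroups and of the theory of loop torsors, and they apply to every good prime. Our factorization of elements close to the identity follows (\cite[\S3]{GP1}). The idea that $R$-equivalence, hence in type $A$ the reduced Whitehead groups, governs the gluing is found in (\cite{CHHKPS}) and in Suresh's work on type $A$ (\cite{Su}). The generation statement in (3) is also known: see Platonov (\cite{Pl}), Yanchevskii (\cite{Y}) and \S7 of the April 2020 version of (\cite{PS}). We prove it directly by computing modulo principal units, in the spirit of (\cite{HW}) and (\cite{TW}).

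The paper is arranged as follows. In \S\ref{prelim} we construct orders over a complete discrete valuation ring. The generation statement is proved in \S\ref{twolocal}, and observations (1) and (2) in \S\ref{twodim}. The gluing is done in \S\ref{patching}. We combine these results in \S\ref{lgp-proj} and \S\ref{lgp-sc}, and deduce Theorem 3 in \S\ref{conjectures}.

The geometric stabilizers of a projective homogeneous space are always assumed to be parabolic subgroups. Such a space under a reductive group is thus a geometrically connected component of the scheme of parabolic subgroups.

\section{Preliminaries}\label{prelim}

An \emph{algebra with involution} $(A,\sigma)$ over a field $M$ is understood as in (\cite[\S2]{KMRT}). Its centre $L$ is $M$ if $\sigma$ is of the first kind, and is a quadratic \'etale $M$-algebra if $\sigma$ is of the second kind. We allow $L=M\times M$. Then $A=B\times B^{\rm op}$ with the exchange involution, and $A$ has by definition the degree and index of $B$. We call $(A,\sigma)$ \emph{tame} if
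\[
p\nmid\ind(A),\qquad\text{and}\qquad p\neq2\ \text{ unless }\ L\simeq M\times M .
\]
All our fields have characteristic $0$ or $p$. Tameness is preserved by extension of $M$.

Let $U^0(A,\sigma)$ be the identity component of the $M$-group defined by $\sigma(a)a=1$. It is $GL_1(B)$ or a unitary, symplectic or special orthogonal group. It is reductive, and it is a rational variety (by the Cayley transform, if it is not $GL_1(B)$). The groups of a hermitian form $(V,h)$ over $(A,\sigma)$ are those of $\mathrm{End}_A(V)$ with the adjoint involution. This algebra has the same index as $A$, so hermitian forms need no separate treatment.

Put $\Tr=\Tr_{L/M}\circ\Trd$. Let $O$ be a normal domain with fraction field $M$. We call an $O$-order in $A$ \emph{unimodular} if it is free over $O$, is stable under $\sigma$, and the form $\Tr(xy)$ on it has unit discriminant.

\begin{lemma}\label{order}
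Let $M$ be a complete discretely valued field of residue characteristic $0$ or $p$, and let $(A,\sigma)$ be tame over $M$. There is an integer $m$ prime to $p$ with the following property. If $M'/M$ is a finite Galois extension with ramification index divisible by $m$, then $A\otimes_MM'$ has a $\Gal(M'/M)$-stable unimodular order over the valuation ring $O'$ of $M'$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation, with $v(M^*)=\Z$. We first construct an additive ultrametric norm $w:A\to\frac1m\Z\cup\{\infty\}$ on the $M$-vector space $A$ such that
\begin{enumerate}
\item[(a)] $w(1)=0$, $w(xy)\geq w(x)+w(y)$ and $w(\sigma(x))=w(x)$;
\item[(b)] $v(\Tr(x))\geq w(x)$;
\item[(c)] for each $x\neq0$ there is $y$ with $w(y)=-w(x)$ and $v(\Tr(xy))=0$.
\end{enumerate}
The construction is the usual one of a gauge on a matrix algebra (cf. \cite{TW}).

Suppose that $L$ is a field and write $A=M_r(D)$ with $D$ a division algebra. Then $v$ extends uniquely to $D$, with values in $\frac{1}{[D:M]}\Z$. Unless $A$ is split and $\sigma$ is symplectic, $\sigma$ is adjoint to a diagonal form. That is, $\sigma(x)_{ij}=d_i^{-1}\tau(x_{ji})d_j$ for an involution $\tau$ of $D$ and some $d_i\in D^*$. Put $m=2[D:M]$ and
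\[
w(x)=\min_{i,j}\Big(v(x_{ij})+\tfrac12v(d_i)-\tfrac12v(d_j)\Big).
\]
In the split symplectic case use a symplectic basis and the same formula with all $d_i=1$. If $A=B\times B^{\rm op}$ with $B=M_r(D)$, use the formula with all $d_i=1$ on each factor, take the minimum of the two values, and put $m=[D:M]$. In all cases $p\nmid m$.

Properties (a) and (b) hold because $\tau$ preserves $v$ and the trace of $D$ does not decrease $v$. For (c), choose an entry $x_{ij}$ at which the minimum is attained, and let $y$ have the single nonzero entry $x_{ij}^{-1}$, in position $(j,i)$. Then $w(y)=-w(x)$, and $\Tr(xy)=[Z(D):M]\deg(D)$ is an integer prime to $p$.

Let $\Lambda$ be the $O'$-span of the elements $a\otimes c$ with $w(a)+v(c)\geq0$. It is Galois stable. By (a) it is a $\sigma$-stable ring, and by (b) we have $\Tr(\Lambda)\subseteq O'$. As $M$ is complete and $v$ is discrete, $A$ has a basis $(e_i)$ with $w(\sum\alpha_ie_i)=\min(v(\alpha_i)+w(e_i))$. Choose $c_i\in M'$ with $v(c_i)=-w(e_i)$. Then $(e_i\otimes c_i)$ is an $O'$-basis of $\Lambda$.

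Let $(e_i^*)$ be the basis dual to $(e_i)$ for the trace form, and apply (c) to $x=e_i^*$. The $i$-th coordinate of the resulting $y$ is a unit, so $-w(e_i^*)=w(y)\leq w(e_i)$. Hence the dual basis $(e_i^*\otimes c_i^{-1})$ lies in $\Lambda$, and $\Lambda$ is unimodular.
\end{proof}

\section{Commutators and symmetric elements over 2-local fields}\label{twolocal}

By a \emph{2-local field} we mean a complete discretely valued field whose residue field is a local field of residue characteristic $p$. Composing the two valuations gives a henselian valuation $v$ with value group $\Z^2$ and finite residue field. This is the only valuation used in this section.

Let $D$ be a central division algebra of degree $n$ prime to $p$ over a 2-local field $L$. Then $v$ extends uniquely to $D$, and $v(D^*)\simeq\Z^2$. The residue division ring $\bar D$ is finite, hence a field. Put $f=[\bar D:\bar L]$ and $N=N_{\bar D/\bar L}$. Since $p\nmid n$, Ostrowski's theorem for division algebras (\cite{Dr}) gives
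\[
n^2=f\cdot[v(D^*):v(L^*)].
\]
Let $D^1=\{a\in D\mid v(a-1)>0\}$ and $L^1=L\cap D^1$. The group $L^1$ has no $n$-torsion. We write $a\equiv b$ for equality in $D^*/D^1$. Conjugation by $a\in D^*$ induces an element $\rho_a$ of $\Gal(\bar D/\bar L)$, which depends only on $v(a)$.

\begin{lemma}\label{division}
With this notation:
\begin{enumerate}
\item[i)] $D^1\subseteq L^1[D^*,D^*]$.
\item[ii)] $f$ divides $n$, and $\Nrd(a)$ has residue $N(\bar a)^{n/f}$ for every unit $a$.
\item[iii)] There are $x,y\in D^*$ whose values form a basis of $v(D^*)$, such that $\rho_x$ generates $\Gal(\bar D/\bar L)$ and $\rho_y=1$.
\item[iv)] For any such $x,y$, let $\gamma$ be the residue of $xyx^{-1}y^{-1}$. Then the order of $N(\gamma)$ is divisible by $n/f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Wedderburn's factorization theorem (\cite[(16.9)]{Lam}), the reduced characteristic polynomial of $a\in D^*$ is $(X-a_1)\cdots(X-a_n)$ with each $a_i$ conjugate to $a$. Hence $a^n\in\Nrd(a)[D^*,D^*]$ and $\Nrd(D^1)\subseteq L^1$. By Hensel's lemma each element of $D^1$ is the $n$-th power of an element of $D^1$. This gives i). If $a$ is a unit, all roots of the reduction of this polynomial are Galois conjugates of $\bar a$. The reduction is therefore a power of the minimal polynomial of $\bar a$, which gives ii). Since $\Trd(a)=\sum a_i$, we also obtain:
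\begin{equation}\label{central}
\text{if $a$ is central in $D^*/D^1$, then $a\equiv\Trd(a)/n\in L^*$.}
\end{equation}

By \eqref{central}, an element of $\bar D$ fixed by all $\rho_a$ lies in $\bar L$. So $\rho$ maps $v(D^*)\simeq\Z^2$ onto the cyclic group $\Gal(\bar D/\bar L)$, and iii) follows from the elementary divisor theorem.

For iv) we compute in $D^*/D^1$, which is generated by $\bar D^*$, $x$ and $y$. Let $r$ be the order of $N(\gamma)$. From $xyx^{-1}=\gamma y$ we get $x^fyx^{-f}=N(\gamma)y$, so $x^{fr}$ is central. By Hilbert 90, $\gamma^r=u/\rho_x(u)$ for some $u\in\bar D^*$. Since $xy^rx^{-1}=\gamma^ry^r$, the element $uy^r$ is central too. By \eqref{central}, $v(L^*)$ contains $fr\,v(x)$ and $r\,v(y)$. Thus $[v(D^*):v(L^*)]$ divides $fr^2$, and $n^2$ divides $f^2r^2$.
\end{proof}

In the next two proofs we use that every element of $GL_r(D)$ is a product of commutators and a matrix $\mathrm{diag}(a,1,\dots,1)$.

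\begin{prop}[Platonov]\label{sk1}
In a central simple algebra of index prime to $p$ over a 2-local field, every element of reduced norm $1$ is a product of commutators.
\end{prop}

\begin{proof}
We may assume that the algebra is $D$ as above. Let $C\subseteq\bar D^*$ be the group of residues of elements of $[D^*,D^*]$. It contains all $\rho_x(u)/u$, hence $\ker N$. By (\ref{division}, iv), $N(C)$ contains all $(n/f)$-th roots of unity of $\bar L$. If $\Nrd(a)=1$, then $a$ is a unit and $N(\bar a)^{n/f}=1$, so $\bar a\in C$. Modulo commutators we may thus take $a\in D^1$, and then $a\in L^1$ by (\ref{division}, i). Now $a^n=1$ forces $a=1$.
\end{proof}

\begin{prop}\label{usk1}
Let $(A,\sigma)$ be a tame algebra with involution of the second kind over a 2-local field $E$. The group $\{a\in A^*\mid\Nrd(a)\in E^*\}$ is generated by the commutators and the symmetric elements of $A^*$.
\end{prop}

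\begin{proof}
Let $\Sigma$ be the group generated by these elements. Clearly $\Nrd(\Sigma)\subseteq E^*$. If $A=B\times B^{\rm op}$ and $\Nrd(a)=\Nrd(b)$, then $(a,b^{\rm op})=(ab^{-1},1)(b,b^{\rm op})$ lies in $\Sigma$ by (\ref{sk1}). So let the centre be a field $L=E(\theta)$, with $\sigma(\theta)=-\theta$; then $p\neq2$. Write $A=M_r(D)$ with $\sigma$ adjoint to a diagonal form. As $\sigma$ fixes the diagonal idempotents, we may pass to the upper left corner and assume that $A=D$.

The involution $\sigma$ preserves $v$ and induces an automorphism $\bar\sigma$ of $\bar D$. By (\ref{division}, i),
\begin{equation}\label{almost}
\text{if $\sigma(z)\equiv z$, then $z\equiv\tfrac12(z+\sigma(z))$, and so $z\in L^1\Sigma$.}
\end{equation}
For any $z\in D^*$, one of $z\pm\sigma(z)$ has the same value as $z$. Hence in (\ref{division}, iii) we can take $x\in\{x_0,\theta x_0\}$ and $y\in\{y_0,\theta y_0\}$ with $x_0$ and $y_0$ symmetric.

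The involution $\sigma'=\mathrm{Int}(x_0)\circ\sigma$ fixes $x_0$, and its symmetric elements are the $x_0s$ with $\sigma(s)=s$. So it defines the same group $\Sigma$. If $f>1$, then $\bar\sigma$ and $\bar\sigma'=\rho_x\bar\sigma$ are distinct elements of order at most $2$ in the cyclic group $\mathrm{Aut}(\bar D)$. Then one of them is trivial and $\rho_x$ has order $2$. Replacing $\sigma$ by $\sigma'$ in this case if necessary, we are left with two possibilities:
\[
f=1,\qquad\text{or}\qquad f=2\ \text{ and }\ \bar\sigma=1 .
\]
The group $L^*\Sigma$ contains $x$ and $y$. It contains all units, by (\ref{division}, i) if $f=1$ and by \eqref{almost} if $f=2$. Hence $D^*=L^*\Sigma$, and it remains to show that $c\in\Sigma$ whenever $c\in L^*$ and $c^n\in E$.

Put $\zeta=c/\sigma(c)$, so that $\zeta^n=1$ and $\zeta\sigma(\zeta)=1$. There is a symmetric $s\in D^*$ with $x_0s\equiv\zeta sx_0$. Indeed, if $f=1$, then $\bar\zeta=\gamma^j$ for some $j$ by (\ref{division}, iv), and we take $s=y_0^j$. If $f=2$, then $\bar\zeta=\pm1$, and by \eqref{almost} we can take a symmetric unit $s$ with $\rho_x(\bar s)=\bar\zeta\bar s$. Now
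\[
\sigma(csx_0)=\sigma(c)x_0s\equiv csx_0 .
\]
By \eqref{almost}, $c\in c_1\Sigma$ for some $c_1\in L^1$. Then $c_1^n\in E$, so $\sigma(c_1)/c_1$ is an $n$-th root of unity in $L^1$. Hence $c_1$ is symmetric and $c\in\Sigma$.
\end{proof}

\section{Algebras with involution over two dimensional complete fields}\label{twodim}

Let $R$ be a complete regular local ring of dimension $2$ with maximal ideal $(\pi,\delta)$ and finite residue field of characteristic $p$. Let $Q$ be its fraction field and $E$ the completion of $Q$ at $(\pi)$. In this section $(A,\sigma)$ is a tame algebra with involution over $Q$, with centre $L$, which has a unimodular order $\Aa$ over $R[1/\pi\delta]$.

For $m$ prime to $p$, let $S_m=R[\zeta_m,\pi^{1/m},\delta^{1/m}]$, where $\zeta_m$ is a primitive $m$-th root of unity and the roots are chosen compatibly. This is a complete regular local ring with parameters $\pi^{1/m},\delta^{1/m}$. Its fraction field $Q_m$ is Galois over $Q$, and the inertia group at the maximal ideal has order $m^2$. There is only one prime of $S_m$ over $(\pi)$ and only one over $(\delta)$. In particular $E_m=Q_m\otimes_QE$ is a 2-local field. The ring of its rank two valuation $v$ is Galois stable, dominates $S_m$, and has the same residue field as $S_m$.

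Put $Q_\infty=\bigcup Q_m$ and $E_\infty=\bigcup E_m$. Then $\Gal(E_\infty/E)=\Gal(Q_\infty/Q)$, so the subextensions of $E_\infty/E$ are the fields $Q'E$ with $Q\subseteq Q'\subseteq Q_\infty$. The field $E_\infty$ is the maximal tamely ramified extension of $(E,v)$. It therefore contains a copy of every finite extension of $E$ of degree prime to $p$.

\begin{lemma}\label{model}
For all sufficiently divisible $m$ prime to $p$, the group $U^0(A,\sigma)_{Q_m}$ extends, together with the action of $\Gal(Q_m/Q)$, to a reductive group scheme over $S_m$. Moreover $Q_\infty$ splits $L$.
\end{lemma}

\begin{proof}
Write $S=S_m$, with maximal ideal $\nn$. By (\ref{order}) there are Galois stable unimodular orders $\Lambda_\pi$ and $\Lambda_\delta$ over the completed local rings of $S$ at $(\pi^{1/m})$ and $(\delta^{1/m})$. Let $\Lambda$ be the ring of those elements of $\Aa\otimes_RS$ which lie in $\Lambda_\pi$ and in $\Lambda_\delta$. It is stable under $\sigma$ and $\Gal(Q_m/Q)$. It is a reflexive $S$-lattice which agrees with the given orders at the primes of height one (\cite[VII, \S4]{Bo}). As $S$ is regular local of dimension $2$, $\Lambda$ is free. Its discriminant is a unit at each prime of height one, so $\Lambda$ is unimodular.

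If $x\in\Lambda$ is nilpotent modulo $\nn$, the characteristic polynomial of multiplication by $x$ is congruent to a power of $X$. The same then holds for the reduced characteristic polynomial of $x$ over $Q_m$, of which it is a power. So $\Tr(x)\in\nn$. The radical of $\Lambda/\nn\Lambda$ thus lies in the kernel of the trace form, and is zero. Since $S/\nn$ is perfect, $\Lambda/\nn\Lambda$ is separable. Hence $\Lambda$ is separable over $S$, so it is Azumaya over its centre and the centre is finite \'etale over $S$ (\cite{AG}). This centre splits when $m$ is enlarged, which proves the last assertion.

\'Etale locally on $S$, the pair $(\Lambda,\sigma)$ is now either $M_r\times M_r^{\rm op}$ with the exchange involution, or $M_r$ with the involution adjoint to a unimodular symmetric or alternating form. In the latter case $2$ is invertible. So $U^0(\Lambda,\sigma)$ is the required group scheme.
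\end{proof}

\begin{prop}[cf. {\cite[Theorem 3.1]{G}}]\label{local-proj}
Let $Q'\subset Q_\infty$ be a finite extension of $Q$, and $Z$ a projective homogeneous space under $U^0(A,\sigma)_{Q'}$. If $Z(Q'E)\neq\emptyset$, then $Z(Q')\neq\emptyset$.
\end{prop}

\begin{proof}
Take $m$ as in (\ref{model}) with $Q'\subseteq Q_m$. Put $S=S_m$ and $\Gamma=\Gal(Q_m/Q')$. The scheme of parabolic subgroups of a reductive $S$-group scheme is smooth and projective over $S$ (\cite[XXVI, 3.5]{SGA3}). The closure $Y$ of $Z_{Q_m}$ in it is a connected component. So $Y$ is smooth and projective over $S$, and $\Gamma$ acts on $Y$ compatibly with its action on $S$.

A point of $Z(Q'E)$ is a $\Gamma$-fixed point of $Y(E_m)$. By properness it extends uniquely to the ring of $v$. Its reduction is a $\Gamma$-fixed point $y_1\in Y(S/\nn)$.

Suppose that $y_j\in Y(S/\nn^j)$ is a fixed point lifting $y_1$. By smoothness, its lifts to $Y(S/\nn^{j+1})$ form a $\Gamma$-equivariant principal homogeneous set under $V=T_{y_1}(Y/S)\otimes\nn^j/\nn^{j+1}$. This is an $S/\nn$-vector space with a semilinear action of $\Gamma$. The inertia subgroup $I\subseteq\Gamma$ has order prime to $p$, so $H^1(I,V)=0$. By additive Hilbert 90, $H^1(\Gamma/I,V^I)=0$. Hence $H^1(\Gamma,V)=0$, and some lift $y_{j+1}$ is fixed. In the limit we obtain a point of $Y(S)^\Gamma\subseteq Z(Q_m)^\Gamma=Z(Q')$.
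\end{proof}

\begin{prop}\label{local-nrd}
Suppose that $\sigma$ is of the second kind, and let $\mu\in L\cap\Aa^*$. If $\mu\in E^*\Nrd(A_E^*)$, then $\mu\in Q^*\Nrd(A^*)$.
\end{prop}

\begin{proof}
Each $z\in E_\infty^*$ is uniquely a product $\ell(z)u$, where $v(u-1)>0$ and $\ell(z)$ is a monomial $\zeta\pi^{i/m}\delta^{j/m}$ with $\zeta$ a root of unity of order prime to $p$. The \emph{leading term} map $\ell:E_\infty^*\to Q_\infty^*$ is a Galois equivariant homomorphism. So it maps $(Q'E)^*$ into $Q'^*$ for every $Q'$, and it commutes with norms.

Write $\mu=c\Nrd(a)$ with $c\in E^*$ and $a\in A_E^*$. Then $\ell(c)\in Q^*$, and we show that $\mu/\ell(c)\in\Nrd(A^*)$. This can be checked in each simple factor $A_1$ of $A$. Let $L_1$ be the centre of $A_1$, embedded in $Q_\infty$ by (\ref{model}), and let $\mu_1$ be the component of $\mu$ in $L_1$.

The reduced norm $\mu_1/c$ equals $N_{E'/L_1E}(b)$ for an element $b$ of a maximal subfield $E'$ of the division algebra underlying $A_1\otimes_QE$. As $[E':E]$ is prime to $p$, we may write $E'=Q'E$ with $L_1\subseteq Q'\subset Q_\infty$. We have $U^0(A,\sigma)_{Q'}\simeq GL_1(A_1\otimes_{L_1}Q')$. Applying (\ref{local-proj}) to the Severi--Brauer variety of $A_1\otimes_{L_1}Q'$, we see that $Q'$ splits $A_1$. Therefore
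\[
\ell(\mu_1)/\ell(c)=N_{Q'/L_1}(\ell(b))\in\Nrd(A_1^*).
\]

Finally, $\mu_1$ and $\mu_1^{-1}$ are integral over $R[1/\pi\delta]$, so $\mu_1$ is a unit of some $S_m[1/\pi\delta]$. Hence $\mu_1/\ell(\mu_1)\in L_1\cap(1+\nn)$. Let $n=\ind(A)$. This element has a unique $n$-th root in $1+\nn$, and by uniqueness the root lies in $L_1$. Since $L_1^{*n}\subseteq\Nrd(A_1^*)$, the proof is complete.
\end{proof}

\section{Patching and weak approximation}\label{patching}

Let $\XX$ be a regular projective model of $F$ over $T$, with special fibre $X$, and let $t$ be a parameter of $T$. We use the notation of (\cite{HH}, \cite{HHK2}). For $x\in X$, the field $F_x$ is the fraction field of the completed local ring $\hat R_x$ of $\XX$ at $x$. A \emph{branch} at a closed point $P$ is a height one prime $\pp$ of $\hat R_P$ containing $t$. The completion $F_\pp$ of $F_P$ at $\pp$ is a 2-local field. For an irreducible affine open $U\subset X$, the field $F_U$ is the fraction field of the $t$-adic completion of the ring of functions in $F$ regular along $U$. We need two basic facts.

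\begin{enumerate}
\item[(P1)] Let $\eta$ be a generic point of $X$. An $F$-variety with an $F_\eta$-point has an $F_U$-point for all small enough $U$ containing $\eta$ (\cite[Proposition 5.8]{HHK2}).
\item[(P2)] Any finite set of closed points of $X$ is contained in $\PP=X\cap\varphi^{-1}(\infty)$ for some finite morphism $\varphi:\XX\to\mathbb P^1_T$. Suppose that $\PP$ contains the points where components of $X$ meet. Put $F_1=\prod F_P$, $F_2=\prod F_U$ and $F_0=\prod F_\pp$, where $P$ runs through $\PP$, $U$ through the components of $X\setminus\PP$, and $\pp$ through the branches at $\PP$. Let $F'=K(y)$ and $F_i'$ be the corresponding fields for $(\mathbb P^1_T,\infty)$. Then $F_i=F\otimes_{F'}F_i'$ for $i=0,1,2$, and $F_1\cap F_2=F$ in $F_0$ (\cite[6.2, 6.3, 6.6]{HH}).
\end{enumerate}

The following is a variant of (\cite[Theorem 3.7]{HHK1}), proved by the method of (\cite[\S3]{GP1}).

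\begin{prop}\label{glue}
Let $H$ be a smooth connected linear algebraic $F$-group. Suppose that
\begin{enumerate}
\item[i)] some rational map from an affine space to $H$ is defined and smooth at an $F$-point;
\item[ii)] for each closed point $P\in X$, the group $H(F_P)$ is dense in $\prod_{\pp\text{ at }P}H(F_\pp)$.
\end{enumerate}
Let $H$ act on a quasi-projective $F$-variety $Z$ in such a way that $H(M)$ is transitive on $Z(M)$ for every field $M\supseteq F$. If $Z(F_x)\neq\emptyset$ for all $x\in X$, then $Z(F)\neq\emptyset$.
\end{prop}

Both i) and ii) hold if $H$ is a rational variety, the second by weak approximation.

\begin{proof}
By (P1) we can choose $\PP$ in (P2) so that there are points $z_1\in Z(F_1)$ and $z_2\in Z(F_2)$. Then $z_1=hz_2$ for some $h\in H(F_0)$. Suppose that $h=h_1h_2$ with $h_i\in H(F_i)$. The point $h_1^{-1}z_1=h_2z_2$ lies in an affine open subset of $Z$ and has coordinates in $F_1\cap F_2=F$. So it suffices to show that $H(F_0)=H(F_1)H(F_2)$. By ii), it is enough to show that $H(F_1)H(F_2)$ contains a neighbourhood of $1$.

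The field $F_0'$ consists of the series $\sum_{i\in\Z}c_iy^i$ with $c_i\in K$ bounded and $c_i\to0$ as $i\to+\infty$, with absolute value $\max|c_i|$. The part with $i\leq0$ lies in $F_1'$, and the part with $i>0$ lies in $F_2'$. Fix a basis of $F$ over $F'$. Splitting coordinates in this way gives an additive decomposition $u=u'+u''$ of each $u\in F_0$, with $u'\in F_1$, $u''\in F_2$ and $|u'|,|u''|\leq|u|$. Here $|\cdot|$ is the maximum norm for the chosen basis, which is equivalent to the maximum of the absolute values of the $F_\pp$.

Let $d=\dim H$. Restricting the map in i) to a suitable affine subspace and translating, we get a rational map $b:\mathbb A^d_F\dashrightarrow H$ which is \'etale at $0$ and has $b(0)=1$. By the inverse function theorem over each $F_\pp$, it is an analytic isomorphism between neighbourhoods of $0\in F_0^d$ and $1\in H(F_0)$. Near $0$ we thus have
\[
b(u_1)b(u_2)=b\big(u_1+u_2+\psi(u_1,u_2)\big),
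\]
where $\psi$ is a convergent power series with all terms of degree at least $2$. Let $\epsilon>0$ be small and let $u_0\in F_0^d$ satisfy $|u_0|\leq\epsilon$. Then $u\mapsto u_0-\psi(u',u'')$ is a contraction of the ball $|u|\leq\epsilon$ in $F_0^d$. Its fixed point $u$ satisfies $b(u_0)=b(u')b(u'')\in H(F_1)H(F_2)$.
\end{proof}

\section{Local-global principle for projective homogeneous spaces}\label{lgp-proj}

Let $(A,\sigma)$ be a tame algebra with involution over $F$, with centre $L$, and let $\mu\in L^*$. Fix an $F$-basis $(e_i)$ of $A$. Consider $\det(\Tr(e_ie_j))$ and the nonzero coordinates of the elements $1$, $\mu^{\pm1}$, $e_ie_j$ and $\sigma(e_i)$. By resolution of singularities (\cite{Lip}, \cite[\S9.2]{Liu}), there is a regular projective model $\XX$ on which the special fibre $X$ and the divisors of these finitely many functions are supported on a strict normal crossings divisor. We call such a model \emph{adapted} to $(A,\sigma,\mu)$.

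Let $P\in X$ be a closed point. Then $R=\hat R_P$ has parameters $\pi,\delta$ such that $\pi$ defines a component of $X$ and the above functions are units of $R[1/\pi\delta]$. So the $e_i$ span a unimodular $R[1/\pi\delta]$-order in which $\mu$ is a unit, and \S\ref{twodim} applies with $Q=F_P$. The field $E$ of that section contains $F_\nu$, where $\nu\in\Omega_F$ is given by the component $\pi=0$.

\begin{theorem}\label{proj}
Let $(A,\sigma)$ be a tame algebra with involution over $F$. Every projective homogeneous space $Z$ under $U^0(A,\sigma)$ satisfies the local-global principle.
\end{theorem}

\begin{proof}
Suppose that $Z(F_\nu)\neq\emptyset$ for all $\nu\in\Omega_F$, and take a model adapted to $(A,\sigma,1)$. Then $Z(F_x)\neq\emptyset$ for the generic points $x$ of $X$ by hypothesis, and for the closed points by (\ref{local-proj}). The group $U^0(A,\sigma)$ is rational, and over any field its rational points are transitive on those of $Z$ (\cite[4.13]{BT}). By (\ref{glue}), $Z(F)\neq\emptyset$.
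\end{proof}

For $A=B\times B^{\rm op}$ this covers the projective homogeneous spaces under $PGL_1(B)$, also when $p=2$.

\begin{cor}\label{torsors}
Let $(A,\sigma)$ be a tame algebra with involution over $F$. Every torsor $Y$ under $U^0(A,\sigma)$ satisfies the local-global principle.
\end{cor}

\begin{proof}
Torsors under $GL_1(B)$ are trivial, so we assume that $p\neq2$. There is a symmetric $s\in A^*$ such that $Y$ is a connected component of the variety $\{a\mid\sigma(a)sa=1\}$ (\cite[\S29.D]{KMRT}). Send $a$ to its graph $\{(x,ax)\mid x\in A\}$. This is an open immersion into the variety of Lagrangian submodules of the hermitian form $\langle1,-s\rangle$ on $A^2$; its image consists of those that project isomorphically onto the first factor. The closure $Z$ of $Y$ is a projective homogeneous space under $G=U^0(M_2(A),\mathrm{ad}_{\langle1,-s\rangle})$.

If $Y(F_\nu)\neq\emptyset$ for all $\nu\in\Omega_F$, then $Z$ has an $F$-point $z$ by (\ref{proj}). As $G$ is rational, $G(F)z$ is Zariski dense in $Z$. So it meets $Y$.
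\end{proof}

\section{Local-global principle for special unitary and spin groups}\label{lgp-sc}

\begin{theorem}\label{norms}
Let $(A,\sigma)$ be a tame algebra with involution of the second kind over $F$, with centre $L$, and let $\mu\in L^*$. If $\mu\in F_\nu^*\Nrd(A_{F_\nu}^*)$ for all $\nu\in\Omega_F$, then $\mu\in F^*\Nrd(A^*)$.
\end{theorem}

\begin{proof}
Reduced norms and the existence of an $L/F$-involution depend only on the Brauer class. So we may assume that $n=\deg(A)$ is prime to $p$. Consider the $F$-group $H$ and the $H$-torsor $Z$ given by
\[
H(M)=\{a\in A_M^*\mid\Nrd(a)\in M^*\},\qquad Z(M)=\{a\in A_M^*\mid\Nrd(a)\in\mu M^*\}.
\]
We have to show that $Z(F)\neq\emptyset$. On a model adapted to $(A,\sigma,\mu)$ we have $Z(F_x)\neq\emptyset$ for all $x\in X$, by hypothesis and by (\ref{local-nrd}). It remains to check the conditions on $H$ in (\ref{glue}).

The group $H$ is an extension of $\mathbb G_m$ by $R_{L/F}SL_1(A)$, so it is smooth and connected. The map $(c,a)\mapsto ca^n\Nrd(a)^{-1}$ from $\mathbb G_m\times R_{L/F}GL_1(A)$ to $H$ has differential $(c,a)\mapsto c+na-\Trd(a)$ at $(1,1)$. This is onto $\mathrm{Lie}(H)=F\oplus\ker(\Trd)$, which gives i).

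For a closed point $P$, the closure of $H(F_P)$ in $\prod_{\pp\text{ at }P}H(F_\pp)$ is a subgroup. Weak approximation holds in the vector space $A$ and in its subspace of symmetric elements. So the closure contains every tuple of commutators and every tuple of invertible symmetric elements. By (\ref{usk1}) these generate the product, which gives ii).
\end{proof}

\begin{cor}\label{su}
Let $(A,\sigma)$ be a tame algebra with involution of the second kind over $F$. Torsors under $SU(A,\sigma)$ satisfy the local-global principle. In particular this holds for torsors under $SL_1(B)$ if $p\nmid\ind(B)$.
\end{cor}

\begin{proof}
Consider the exact sequence
\[
1\to SU(A,\sigma)\to U(A,\sigma)\xrightarrow{\ \Nrd\ }R^1_{L/F}\mathbb G_m\to1 .
\]
Let $\xi\in H^1(F,SU(A,\sigma))$ be trivial over all $F_\nu$. By (\ref{torsors}) it comes from an element of $L^*$ of norm one, which we write as $\mu/\sigma(\mu)$. For every field $M\supseteq F$ one has
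\[
\Nrd\big(U(A,\sigma)(M)\big)=\{\theta/\sigma(\theta)\mid\theta\in\Nrd(A_M^*)\}
\]
(\cite[p.~202]{KMRT}; this is immediate if $M$ splits $L$). Hence $\xi_M$ is trivial if and only if $\mu\in M^*\Nrd(A_M^*)$, and (\ref{norms}) shows that $\xi$ is trivial. For the last assertion take $A=B\times B^{\rm op}$.
\end{proof}

For spin groups no further patching is needed. Let $\sigma$ be an orthogonal involution on a central simple $F$-algebra $A$, and let $p\neq2$. For a field $M\supseteq F$, let $\Sn(M)\subseteq M^*$ be the group of elements whose square class is the spinor norm of an element of $SO(A,\sigma)(M)$. We use two results which hold over all fields of characteristic not $2$. The first is also a tool in (\cite{Hu}).

\begin{enumerate}
\item[(S1)] If $\deg(A)\geq4$ is even, then $\Sn(M)$ is generated by $M^{*2}$ and the norms from the finite extensions of $M$ over which $A$ is split and $\sigma$ is isotropic (\cite[6.2]{Me}). In particular $\Sn(M)\subseteq M^{*2}\Nrd(A_M^*)$, and $N_{M'/M}(\Sn(M'))\subseteq\Sn(M)$ for $M'/M$ finite.
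\item[(S2)] An algebra $A$ of exponent $2$ and index dividing $4$ is Brauer equivalent to a biquaternion algebra. If $q$ is a (six dimensional) Albert form of the latter, then $q_M\simeq\lambda q_M$ if and only if $\lambda\in M^{*2}\Nrd(A_M^*)$ (\cite[16.1, 16.6]{KMRT}).
\end{enumerate}

\begin{cor}\label{spin}
If $p\neq2$ and $\deg(A)\geq5$, then torsors under $Spin(A,\sigma)$ satisfy the local-global principle.
\end{cor}

\begin{proof}
By (\ref{torsors}), a locally trivial class comes from some $\lambda\in F^*/F^{*2}=H^1(F,\mu_2)$. We have $\lambda\in\Sn(F_\nu)$ for all $\nu\in\Omega_F$, and we must show that $\lambda\in\Sn(F)$.

We first recover two known bounds (cf. \cite{HHK1}, \cite{Sa}). The residue field of $F_\nu$ is a global field of odd characteristic. Over it, quadratic forms of dimension $5$ are isotropic and algebras of exponent $2$ have index $2$. Hence over $F_\nu$, forms of dimension at least $9$ are isotropic and algebras of exponent $2$ have index dividing $4$. By (\ref{proj}), applied to quadrics and to generalized Severi--Brauer varieties, the same is true over $F$. It is equally true over each finite extension $F'$ of $F$.

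Suppose that $F'$ splits $A$, so that $\sigma_{F'}$ is adjoint to a quadratic form $\phi$ of dimension at least $5$. For $c\in F'^*$ the form $\phi\perp-c\phi$ is isotropic, so $c$ is a quotient of two values of $\phi$. Thus $\Sn(F')=F'^*$. This settles the case where $A$ is split.

Otherwise $A$ has exponent $2$ and even degree. Every reduced norm is a norm from a finite splitting field, so (S1) gives $F^{*2}\Nrd(A^*)\subseteq\Sn(F)$. Let $q$ be as in (S2). By (S1) and (S2), $q\simeq\lambda q$ over every $F_\nu$. The isometries from $q$ to $\lambda q$ of determinant $\lambda^{-3}$ form a torsor under $SO(q)$. It has a point over every $F_\nu$, since the sign of the determinant can be changed by a reflection. By (\ref{torsors}), $q\simeq\lambda q$ over $F$. Hence $\lambda\in F^{*2}\Nrd(A^*)\subseteq\Sn(F)$.
\end{proof}

\section{The two conjectures for groups of classical type}\label{conjectures}

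The set $\Omega_F$ consists of the discrete valuations of $F$ whose ring dominates $T$ and whose residue field is transcendental over that of $T$ (\cite[Theorem 8.3.26]{Liu}). So for a finite separable extension $F'/F$, every element of $\Omega_{F'}$ lies over an element of $\Omega_F$. Consequently, if a quasi-projective $F'$-variety $Z'$ satisfies the local-global principle over $F'$, then $R_{F'/F}(Z')$ satisfies it over $F$.

Let $G$ be of classical type with $p$ good, and let $\prod R_{F_i/F}(G_i)$ be the simply connected cover of $G/\mathrm{Rad}(G)$. By the classification of classical groups (\cite[\S26]{KMRT}), each $G_i$ is $SU(A_i,\sigma_i)$, $Sp(A_i,\sigma_i)$, or $Spin(A_i,\sigma_i)$ with $\deg(A_i)\geq5$, for an algebra with involution $(A_i,\sigma_i)$ over $F_i$. In type $A_n$ the degree of $A_i$ is $n+1$, and in type $^1\!A_n$ its centre is split. In the other types the index of $A_i$ is a power of $2$. Since $p$ is good, each $(A_i,\sigma_i)$ is tame.

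\begin{theorem}\label{conj1}
Let $G$ be a connected linear algebraic $F$-group of classical type for which $p$ is good. Every projective homogeneous space $Z$ under $G$ satisfies the local-global principle.
\end{theorem}

\begin{proof}
Parabolic subgroups contain the radical, and varieties of parabolic subgroups are unchanged by central isogenies. Hence $Z\simeq\prod R_{F_i/F}(Z_i)$, where $Z_i$ is a variety of parabolic subgroups of $G_i$, or equivalently of $U^0(A_i,\sigma_i)$. Apply (\ref{proj}) to each $Z_i$.
\end{proof}

\begin{theorem}\label{conj2}
Let $G$ be a semisimple simply connected $F$-group of classical type for which $p$ is good. Every torsor $Z$ under $G$ satisfies the local-global principle.
\end{theorem}

\begin{proof}
By Shapiro's lemma, $Z\simeq\prod R_{F_i/F}(Z_i)$ with $Z_i$ a torsor under $G_i$. Apply (\ref{su}), (\ref{torsors}) or (\ref{spin}) to $Z_i$, according as $G_i$ is a special unitary, symplectic or spin group.
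\end{proof}

\end{document}
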